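\documentclass{scrartcl}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate,microtype,url}

\title{Digitally delicate primes with arbitrary shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathbf{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}\noindent
Extending Tao's theorem on digitally delicate primes, Hopper and Pollack showed that a positive proportion of primes $p\asymp N$ make the numbers $kp+ja^i+s$ simultaneously composite, where $s$ runs over boundedly many shifts of size $O(N)$. We prove the same conclusion for an arbitrary family of linear forms $kp+h$, with coefficients of any size. We require only that the sieve densities of the forms are small and have a bounded sum. Neither requirement can be dropped (for the first, assuming the prime tuples conjecture). The method also shows that for a positive proportion of primes, all of $p,p^2,\dots,p^r$ become composite when any digit is changed.
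\end{abstract}

\section{Introduction}

A prime is \emph{digitally delicate} in a given base if changing any one of its digits produces a composite number. Erd\H{o}s \cite{erdos} found infinitely many such primes, and Tao \cite{tao} showed that they make up a positive proportion of all primes. Hopper and Pollack \cite{HP} generalized Tao's theorem as follows. Throughout, $\Pp_N$ denotes the set of primes in $[N,(1+1/K)N]$.

\begin{theorem}[Hopper--Pollack]\label{thm:HP}
For each integer $K\ge2$ there is a $c_K>0$ with the following property. If $N$ is large and $\Ss_N\subseteq[-KN,KN]$ consists of at most $K$ integers, then for at least $c_KN/\log N$ primes $p\in\Pp_N$, each of the numbers
\[
|kp+ja^i+s|\qquad(1\le a,|j|,k\le K,\quad 0\le i\le K\log N,\quad s\in\Ss_N)
\]
is composite or equal to $p$.
\end{theorem}

The proof covers most exponents $i$ by congruences, so it depends on the periodicity of $a^i$ modulo special primes. Heuristically, this structure should be irrelevant. If a family of forms is expected to take only a bounded number of prime values at $p$, then with positive probability it should take none. We prove a general theorem of this kind. For an integer $n$, put
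\[
\delta_N(n)=\prod_{q\le N,\ q\nmid n}\Big(1-\frac1q\Big),
\]
where $q$ runs over primes. In particular, $\delta_N(0)=1$. If $k$ and $h$ are nonzero and of size $N^{O(1)}$, then $\delta_N(kh)\asymp\frac{|kh|}{\phi(|kh|)\log N}$. This is the familiar sieve bound for the proportion of $p\in\Pp_N$ with $|kp+h|$ prime.

\begin{theorem}\label{thm:main}
Fix an integer $K\ge2$. There is a constant $C=C(K)$ such that the following holds for all large $N$, uniformly for $\lambda\ge2$. Put $\eta=\exp(-C\lambda^2\log\lambda)$, and let $\Ll$ be any finite set of pairs of integers with
\begin{equation}\label{eq:hyp}
\sum_{(k,h)\in\Ll}\delta_N(kh)\le\lambda
\qquad\text{and}\qquad
\delta_N(kh)\le\eta\quad\text{for all }(k,h)\in\Ll.
\end{equation}
Then for at least $e^{-1/\eta}N/\log N$ primes $p\in\Pp_N$, all of the numbers $|kp+h|$ with $(k,h)\in\Ll$ are composite.
\end{theorem}

Nothing is assumed about the sizes of $k$ and $h$, or about how the forms are related to each other. Specializing to the forms of Hopper and Pollack, we can place the shifts and the block of exponents anywhere.

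\begin{theorem}\label{thm:shifts}
For each integer $K\ge2$ there are $c_K,c_K'>0$ such that the following holds for large $N$. Let $\Ss_N$ be any set of at most $K$ integers, and let $\mathcal I$ be any set of at most $1+K\log N$ consecutive nonnegative integers. Then for at least $c_KN/\log N$ primes $p\in\Pp_N$, the number $|kp+ja^i+s|$ is composite whenever
\[
1\le a,|j|,k\le K,\qquad i\in\mathcal I,\qquad s\in\Ss_N,\qquad \delta_N(ja^i+s)\le c_K.
\]
The last condition holds automatically if $0<|ja^i+s|\le\exp(N^{c_K'})$.
\end{theorem}

When $ja^i+s=0$, the number in question is $kp$. So Theorem \ref{thm:HP} remains true with $[-KN,KN]$ enlarged to $[-\exp(N^c),\exp(N^c)]$, for some $c=c(K)>0$. The only shifts excluded in Theorem \ref{thm:shifts} are those that imitate $0$, in the sense that the primes $q\le N$ \emph{not} dividing $ja^i+s$ have bounded reciprocal sum.

The sieve result behind Theorem \ref{thm:main} also applies to certain nonlinear forms.

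\begin{theorem}\label{thm:powers}
For each integer $K\ge2$ there is a $c_K>0$ such that the following holds for large $N$. Let $\mathcal I$ be any set of at most $1+K\log N$ nonnegative integers. Then for at least $c_KN/\log N$ primes $p\in\Pp_N$, the number $|kp^r+ja^i|$ is composite for all $1\le a,|j|,k,r\le K$ and $i\in\mathcal I$.
\end{theorem}

Here are two consequences for digits.

\begin{corollary}\label{cor:digits}
Fix a base $a\ge2$.
\begin{enumerate}[\upshape (i)]
\item There is a $c>0$ such that the following holds for large $n$. Let $u$ and $v$ be strings of at most $a^{cn}$ digits, with $u$ beginning with a nonzero digit. For a proportion at least $c$ of the $n$-digit primes $p$, the concatenation $upv$ is composite, and it stays composite when any one digit of $p$ is changed.
\item For every $r$, a positive proportion of primes $p$ are such that each of $p,p^2,\dots,p^r$ gives a composite number when any one of its digits is changed.
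\end{enumerate}
\end{corollary}

We show in \S\ref{sec:sharp} that the first condition in \eqref{eq:hyp} cannot be replaced by $\#\Ll\le\log N$, and that under the prime tuples conjecture the second cannot be omitted. We do not claim that the dependence on $\lambda$ is sharp. One would expect a proportion $e^{-O(\lambda)}$, and Theorem \ref{thm:main} has content only when $\lambda^2\log\lambda\ll\log\log N$.

The closest earlier work on forms without a covering structure uses squares of multidimensional divisor sums. With such weights, OpenAI \cite{OAIdensity} proved that a positive proportion of prime gaps exceed any fixed multiple of the average. This corresponds to the forms $p+h$ with $1\le h\ll\log N$ in Theorem \ref{thm:main}. Radomskii \cite{radomskii}, adapting \cite{OAIgaps}, showed that any $c\log N\log\log N$ translates of the primes by integers in $[0,N]$ miss some integer in $[N/2,N]$. His theorem allows more shifts than ours, but it is an existence statement about integers. In both settings, distinct shifts are incongruent modulo nearly all of the large sieving primes. This can fail completely in Theorem \ref{thm:main}, and we use a different construction.

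We sieve by one block of primes at a time. Suppose that $n$ forms have escaped so far. However they are correlated, the next block removes $\beta n$ more of them than usual with probability at least about $\exp(-O(\beta^2n))$. A Chebyshev polynomial of degree about $\beta^{3/2}n$ in the number of survivors makes this event dominant, whereas removing the same forms by hand would take $\beta n$ congruences. Repeating the step over many blocks, we save a factor $\sqrt\beta$ in the logarithm of the modulus. For $\beta$ a small multiple of $\lambda^{-2}$, the modulus is then within the range of the following estimate (\cite[Theorem 7]{gallagher}; see also \cite[Lemma 4.3]{MV}).

\begin{lemma}[Gallagher]\label{lem:gallagher}
There are absolute constants $c_1,c_2>0$ such that, for $\exp(\sqrt{\log N})\le X\le N^{c_1}$ and $N/X\le M\le N$,
\[
\sum_{1<d\le X}\ \sum_{\chi\bmod d}\Big|\sum_{N\le p\le N+M}\chi(p)\log p\Big|\ll M\exp\Big(-c_2\frac{\log N}{\log X}\Big).
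\]
Here $\chi$ runs over primitive characters, at most one exceptional character is omitted from the double sum, and the implied constant is absolute.
\end{lemma}

The idea of spreading a small bias over many scales is present in the weights of \cite{OAIdensity,OAIgaps}. Chebyshev polynomials were applied to inclusion--exclusion by Linial and Nisan \cite{LN}. Our use of sandwiching approximations follows the literature on bounded independence, for example \cite{bazzi}, and applying Bonferroni's inequalities block by block comes from the Brun--Hooley sieve \cite{FH}.

In another direction, Filaseta and Southwick \cite{FS} and Filaseta and Juillerat \cite{FJ} use explicit covering systems in base $10$ to allow changes to any of the infinitely many leading zeros. Our results do not address that problem.

\subsection*{Notation}
The letters $p$ and $q$ are reserved for primes, and $\ell_a(d)$ is the order of $a$ modulo $d$. We write $\one$ for an indicator function. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. Unless stated otherwise, \textbf{implied constants depend at most on $K$}, and $N$ is large in terms of $K$.

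\section{Proof of Theorem \ref{thm:main}}

\subsection{A statement about sifted sets}

Let $\Hh$ be a finite set. Suppose that for each $h\in\Hh$ and each prime $q\le N$ we are given a set $\Omega_{h,q}\subseteq(\mathbf Z/q\mathbf Z)^\times$ with at most $K$ elements. Put
\[
g_h(q)=\frac{\#\Omega_{h,q}}{q-1},\qquad \delta_h=\exp\Big(-\sum_{q\le N}g_h(q)\Big).
\]
We assume that each of these sieves has dimension at most one:
\begin{equation}\label{eq:dim}
\sum_{u<q\le v}g_h(q)\le\log\frac{\log v}{\log u}+K\qquad(2\le u\le v\le N).
\end{equation}

\begin{proposition}\label{prop:sieve}
Let $C$ be large in terms of $K$, let $\lambda\ge2$, and put $\eta=\exp(-C\lambda^2\log\lambda)$. Suppose that $\sum_h\delta_h\le\lambda$ and that every $\delta_h\le\eta$. Then at least $\exp(-\eta^{-1/2})N/\log N$ primes $p\in\Pp_N$ have the following property: for each $h\in\Hh$ there is a prime $q\le\sqrt N$ with $p\bmod q\in\Omega_{h,q}$.
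\end{proposition}

By the prime number theorem we may assume that $\Hh$ is nonempty. Since \eqref{eq:dim} gives $\delta_h\gg1/\log N$, we then have
\begin{equation}\label{eq:etaN}
\eta^{-1}\ll\log N,\qquad \#\Hh\ll\lambda\log N\ll(\log N)^2.
\end{equation}

To deduce Theorem \ref{thm:main}, take $\Hh=\Ll$. To the pair $(k,h)$ attach the single class $-hk^{-1}\bmod q$ if $q\nmid kh$, and no class otherwise. Mertens' theorem gives \eqref{eq:dim} after enlarging $K$, which only shrinks $\Pp_N$. As $e^{-1/(q-1)}\le1-1/q$, the other hypotheses follow from \eqref{eq:hyp}. For the primes $p$ supplied by the proposition, each $|kp+h|$ has a prime factor at most $\sqrt N$, and so is composite unless $|kp+h|\le\sqrt N$. Since \eqref{eq:hyp} forces $k\neq0$, this excludes $O(\sqrt N(\log N)^2)$ primes in all. By \eqref{eq:etaN}, that is less than half of the primes supplied, and Theorem \ref{thm:main} follows.

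The rest of this section proves Proposition \ref{prop:sieve}. Fix an absolute constant $\kappa>0$ so small that, for $X=N^\kappa$ and $M=N/K$, the sum in Lemma \ref{lem:gallagher} is at most $N/(10K)$. Let $q_0$ be a prime dividing the conductor of the exceptional character, or $q_0=2$ if there is none. Replace $\Omega_{h,2}$ and $\Omega_{h,q_0}$ by the empty set for every $h$. From now on, therefore,
\[
\sum_h\delta_h\le e^2\lambda,\qquad \delta_h\le e^2\eta,
\]
and \eqref{eq:dim} holds for all $1<u\le v\le N$.

\subsection{Scales and scores}

We choose four constants in order, each in terms of $K$ and the earlier ones: $R$ large, $B$ large, $c$ small, and finally $C$ large. Implied constants may depend on $R$, but not on $B$, $c$ or $C$. Put
\[
\beta=\frac{c}{\lambda^2},\qquad z=N^{\beta^2},\qquad y_\nu=z^{R^{-\nu}},\qquad \mu=\frac{e^{K+2}\lambda}{\beta^2}.
\]
\emph{Block $\nu$} is the set of primes in $(y_{\nu+1},y_\nu]$, so smaller indices correspond to larger primes. By \eqref{eq:dim}, the sum of $g_h(q)$ over a block is at most $\log R+K$, and
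\begin{equation}\label{eq:mu}
\Gamma_h(\nu):=\sum_{y_\nu<q\le z}g_h(q)\le\nu\log R+K,\qquad \sum_{h}\exp\Big(-\sum_{q\le z}g_h(q)\Big)\le\mu.
\end{equation}
Let $U$ be the least positive integer with $R^{\beta U/2}\ge10^6\mu$. Then
\begin{equation}\label{eq:U}
R^{\beta U/2}\ll\mu,\qquad 2/\beta\le U\log R\ll\beta^{-1}\log(1/\beta).
\end{equation}
Taking $C$ large, and using \eqref{eq:etaN} for the second inequality, we have
\begin{equation}\label{eq:small}
\max\{B,\mu,R^U\}\le\eta^{-1/100},\qquad y_U>1/\eta.
\end{equation}
Fix an integer $L>U$ with $y_L<2$.

For primes $q\le z$ other than $2$ and $q_0$, let $x_q$ be independent and uniformly distributed in $(\mathbf Z/q\mathbf Z)^\times$. We write $\PP$ and $\E$ for probability and expectation in this model. Say that $q$ \emph{strikes} $h$ if $x_q\in\Omega_{h,q}$, and let $\Aa_\nu$ be the set of $h$ not struck by any $q\le y_\nu$. Thus $\Aa_0\subseteq\Aa_1\subseteq\dots\subseteq\Aa_L=\Hh$.

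Some $h$ may be sifted only weakly by the primes above $y_U$, and these need separate treatment. Let
\[
\Hh_2=\{h:\Gamma_h(U)<U\log R-1/\beta\},\qquad \Hh_1=\Hh\setminus\Hh_2.
\]
For $0\le\nu\le U$, put
\[
v_\nu(h)=32R^{\beta\nu/2}e^{-(1+\beta)\Gamma_h(\nu)}\quad(h\in\Hh_1),\qquad v_\nu(h)=0\quad(h\in\Hh_2).
\]
We measure the surviving set by the \emph{score}
\[
Y_\nu=\sum_{h\in\Aa_\nu}w_\nu(h),\qquad\text{where}\quad
w_\nu(h)=\begin{cases}v_\nu(h)&\text{if }\nu<U,\\[2pt] 2^{U-\nu}e^{-\Gamma_h(\nu)}/(100\mu)&\text{if }\nu\ge U.\end{cases}
\]
For $h\in\Hh_1$ we have $v_U(h)\le32eR^{-\beta U/2}e^{-\Gamma_h(U)}$. So by the choice of $U$,
\begin{equation}\label{eq:vU}
v_U(h)\le w_U(h)/16\qquad(h\in\Hh).
\end{equation}
We may assume that $\beta\le1/8$ and $2(e^KR)^{9/8}\le R^{5/4}$. The definitions and \eqref{eq:vU} then give
\begin{equation}\label{eq:ratio}
w_\nu(h)\le R^{5/4}w_{\nu+1}(h),\qquad\text{and hence}\qquad Y_\nu\le R^{5/4}Y_{\nu+1},
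\end{equation}
for all $\nu$. Also, by \eqref{eq:mu},
\begin{equation}\label{eq:lowmean}
\sum_hw_\nu(h)\exp\Big(-\sum_{q\le y_\nu}g_h(q)\Big)\le\frac{2^{U-\nu}}{100}\qquad(\nu\ge U).
\end{equation}

The degrees of our polynomials will be governed by the numbers
\[
m_\nu=B\big(\beta^{3/2}R^{(1+\beta/2)\nu}+\beta^{-1}(R/2)^\nu\big)\quad(\nu\le U),\qquad m_\nu=(R/2)^{\nu-U}m_U\quad(\nu>U).
\]
From \eqref{eq:U} and \eqref{eq:small}, on summing geometric series,
\begin{equation}\label{eq:m}
m_{\nu+1}\ge\frac R2m_\nu,\qquad m_U\le\eta^{-1/10},\qquad \sum_{\nu\ge0}m_\nu R^{-\nu}\ll B(\beta^{1/2}\mu+\beta^{-1}).
\end{equation}
Finally, put $\Lambda=\mu R^Ue^{-1/\beta}$ and $\tau=\log(100\Lambda)$. By \eqref{eq:U}, we have $\Lambda\ge1$ and $1\le\tau\ll\beta^{-2}$. Moreover $m_U\ge\beta^{3/2}\mu R^U=\beta^{3/2}e^{1/\beta}\Lambda$. So for $c$ small,
\begin{equation}\label{eq:Lambda}
\Lambda\tau^2\le10^{-4}m_U.
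\end{equation}

\subsection{Building a weight}

We now construct a nonnegative function of the $x_q$ that vanishes unless $\Aa_0=\emptyset$. It will be a product of truncated polynomials, one for each scale.

For a tuple $\hh=(h_1,\dots,h_m)\in\Hh^m$, with repetitions allowed, write $w_\nu(\hh)=\prod_iw_\nu(h_i)$. Let $\one_\nu(\hh)$ be the indicator of the event that every $h_i$ lies in $\Aa_\nu$. Both are $1$ for the empty tuple. A function $P$ has \emph{cost at most $n$ at scale $\nu$} if
\[
P=\sum_{0\le m\le n}\ \sum_{\hh\in\Hh^m}\alpha(\hh)w_\nu(\hh)\one_\nu(\hh)
\]
for constants $\alpha(\hh)$ with $\sum_m\max_{\hh\in\Hh^m}|\alpha(\hh)|\le e^n$. In that case
\begin{equation}\label{eq:costbound}
|P|\le(e\max\{1,Y_\nu\})^n.
\end{equation}
The cost of a product is at most the sum of the costs. A polynomial in $Y_\nu$ of degree at most $n$ and length at most $e^n$ has cost at most $n$.

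\begin{lemma}\label{lem:cutoff}
Let $A\ge16$ and $0<\gamma<1/2$. There is a polynomial $Q$ with $0\le Q\le1$ on $[0,A]$, with $Q\ge1-\gamma$ on $[0,1]$, and with $Q\le\gamma$ on $[16,A]$. Its degree and the logarithm of its length are at most an absolute constant times $\sqrt A\log(1/\gamma)$.
\end{lemma}

\begin{proof}
Let $n=\lceil\sqrt A/2\rceil$. Define a polynomial $f$ of degree $n-1$ by
\[
f(4n^2\sin^2\theta)=\Big(\frac{\sin n\theta}{n\sin\theta}\Big)^2=1-\frac2{n^2}\sum_{1\le i,j\le n}\sin^2((i-j)\theta).
\]
On $[0,A]$ we have $0\le f(Y)\le\min\{1,4/Y\}$. Using $|\sin m\theta|\le|m\sin\theta|$, we also get $f(Y)\ge1-Y/12$. So $f\ge3/4$ on $[0,1]$ and $f\le1/4$ on $[16,A]$. Now amplify in the standard way, taking
\[
Q=\sum_{r/2<i\le r}\binom rif^i(1-f)^{r-i},\qquad r=\lceil8\log(1/\gamma)\rceil.
\]
Hoeffding's bound $e^{-r/8}$ for the relevant binomial tails gives the stated inequalities. A polynomial of degree $d\ge1$ bounded by $1$ on $[0,1]$ has length at most $e^{O(d)}$, as one sees by expanding it in the Chebyshev polynomials $T_i(2Y-1)$.
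\end{proof}

Let $Q_\nu=Q(Y_\nu)$, where $Q$ is given by Lemma \ref{lem:cutoff} with $A=16R^{5/4}$ and $\gamma=R^{-11m_\nu}$. Its cost at scale $\nu$ is at most an absolute constant times $R^{5/8}(\log R)m_\nu$. For large $R$, this is at most $Rm_\nu/4$.

Next we define factors $\Pi_\nu$, each of cost at most $m_\nu$ at scale $\nu$. For $\nu>U$, take $\Pi_\nu=1$. For $\nu=U$, take
\[
\Pi_U=e^{m_U/2}\prod_{i=1}^{n_0}\Big(1-\frac{\#(\Aa_U\cap\Hh_2)}{i}\Big),\qquad n_0=\lfloor1600\Lambda\rfloor.
\]
Every $h\in\Hh_2$ has $w_U(h)\ge1/(100\Lambda)\ge1/n_0$. Since $\prod_{i\le n_0}(1+n_0/i)\le4^{n_0}$, the cost of $\Pi_U$ is at most $m_U/2+2n_0$, which is at most $m_U$ by \eqref{eq:Lambda}. If $Y_U\le16$, then $\#(\Aa_U\cap\Hh_2)\le n_0$, and so
\begin{equation}\label{eq:PiU}
\Pi_U=e^{m_U/2}\,\one_{\Aa_U\cap\Hh_2=\emptyset}\qquad\text{when }Y_U\le16.
\end{equation}

For $\nu<U$, take
\[
\Pi_\nu=T_D\Big(\frac{17-2Y_\nu}{15}\Big)^2,\qquad D=\lfloor m_\nu/2\rfloor.
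\]
As a polynomial in $Y_\nu$, this has only positive zeros. Its length is therefore its value at $-1$, namely $T_D(19/15)^2\le(38/15)^{2D}\le e^{m_\nu}$. Recall that $|T_D|\le1$ on $[-1,1]$, while $T_D(x)\ge\frac12(x+\sqrt{x^2-1})^D$ for $x\ge1$. Hence
\begin{equation}\label{eq:cheb}
\Pi_\nu\le1\quad\text{if }1\le Y_\nu\le16,\qquad \Pi_\nu\ge\tfrac14e^{m_\nu\sqrt\beta/8}\quad\text{if }Y_\nu\le1-\beta.
\end{equation}

Our weights are defined by
\[
\Psi_L=1,\qquad \Psi_\nu=\Psi_{\nu+1}\,Q_\nu\,\Pi_\nu\,\one_{Y_\nu\le16}\quad(0\le\nu<L).
\]
Each $\Psi_\nu$ is nonnegative, depends only on the $x_q$ with $q\le y_\nu$, and vanishes unless $Y_\nu\le16$. (For $\nu=L$, the last assertion follows from \eqref{eq:lowmean}.) If $\Psi_0\ne0$, then $\Aa_0\cap\Hh_2=\emptyset$ by \eqref{eq:PiU}, while $32\,\#(\Aa_0\cap\Hh_1)=Y_0\le16$. Together with \eqref{eq:costbound} and $\sum_{\nu\le U}m_\nu\le2m_U$, this shows that
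\begin{equation}\label{eq:sup}
0\le\Psi_0\le e^{8m_U}\one_{\Aa_0=\emptyset}.
\end{equation}

\subsection{The mean of the weight}

We estimate the probabilities of rare events by a change of measure. Reveal the $x_q$ in increasing order, for $q$ in some set of primes. Suppose that $\Ee_q\subseteq(\mathbf Z/q\mathbf Z)^\times$ is determined by the earlier residues, and put $\epsilon_q=\#\Ee_q/(q-1)$. For $t>0$, let $\PP^*$ be the law under which $x_q$, given the past, has density
\[
D_q=\frac{1+t\one_{x_q\in\Ee_q}}{1+t\epsilon_q}
\]
with respect to the uniform distribution. Write $\E^*$ for the corresponding expectation.

\begin{lemma}\label{lem:tilt}
If $\sum_q\epsilon_q\le\sigma$ always holds, then $\PP(\mathcal G)\ge\PP^*(\mathcal G)^2e^{-t^2\sigma}$ for every event $\mathcal G$.
\end{lemma}

\begin{proof}
Under $\PP$, and given the past, $D_q$ has mean $1$ and variance at most $t^2\epsilon_q$. So $\E\prod_qD_q^2e^{-t^2\epsilon_q}\le1$, whence $\E\prod_qD_q^2\le e^{t^2\sigma}$. Now apply Cauchy--Schwarz to $\PP^*(\mathcal G)=\E[\one_{\mathcal G}\prod_qD_q]$.
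\end{proof}

\begin{lemma}\label{lem:mean}
We have $\E\Psi_\nu\ge\frac12\E\Psi_{\nu+1}$ for $0\le\nu<L$, and $\E\Psi_0\ge1$.
\end{lemma}

\begin{proof}
\emph{The scales $\nu>U$.} By \eqref{eq:lowmean} and Markov's inequality, with probability at least $0.98$ we have $Y_\nu\le1$ for all $\nu\ge U$. On that event, $\prod_{U\le\nu<L}Q_\nu\ge0.9$. Hence $\frac12\le\E\Psi_\nu\le1$ for $\nu>U$.

\smallskip
\emph{The scale $\nu=U$.} Let $\mathcal G$ be the event that $\Aa_U\cap\Hh_2=\emptyset$ and that $Y_\nu\le1$ for all $\nu\ge U$. For $h\in\Hh_2$, \eqref{eq:dim} and \eqref{eq:small} give
\[
\sum_{q\le y_U}g_h(q)\ge\log\frac1{\delta_h}-\log\frac{R^U}{\beta^2}-K\ge\frac12\log\frac1\eta.
\]
Let $q_h$ be the largest prime with $\sum_{q_h\le q\le y_U}g_h(q)\ge1$. This sum is at most $2$. By \eqref{eq:dim}, it follows that $\log\log q_h\ge\frac12\log(1/\eta)-O(1)$, and so $q_h>1/\eta$. By \eqref{eq:mu} and the definition of $\Hh_2$,
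\begin{equation}\label{eq:critical}
\sum_{h\in\Hh_2}\exp\Big(-\sum_{q<q_h}g_h(q)\Big)\le e^2\Lambda.
\end{equation}

Call $h\in\Hh_2$ \emph{critical} if no prime below $q_h$ strikes it. For $q\le y_U$, let $\mathcal C_q$ be the set of critical $h$ with $q_h\le q$. This set is determined by the residues preceding $x_q$, and it increases with $q$. Put $\Ee_q=\bigcup_{h\in\mathcal C_q}\Omega_{h,q}$ if $\#\mathcal C_q\le100\Lambda$, and $\Ee_q=\emptyset$ otherwise. At most $100\Lambda$ indices $h$ are ever used, each only for $q\ge q_h$, so $\sum_q\epsilon_q\le200\Lambda$. Also $\epsilon_q\le\epsilon_q'$, where $\epsilon'_q=200K\Lambda/q$ for $q>1/\eta$ and $\epsilon_q'=0$ otherwise.

Form $\PP^*$ with $t=\tau$. Given the past, the $\PP^*$-probability that $q$ strikes a given $h\in\Hh$ is at least $g_h(q)(1-\tau\epsilon_q')$. When $\Omega_{h,q}\subseteq\Ee_q$, it is at least $(1+\tau)g_h(q)(1-\tau\epsilon'_q)$. By \eqref{eq:m} and \eqref{eq:Lambda},
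\[
\sum_q(1+\tau)\tau g_h(q)\epsilon'_q\ll\tau^2\Lambda\eta\le\eta^{9/10},
\]
so this sum is at most $1$. We draw three conclusions.

First, $\PP^*(h\in\Aa_\nu)\le\exp(1-\sum_{q\le y_\nu}g_h(q))$ for $\nu\ge U$. By \eqref{eq:lowmean}, the $\PP^*$-probability that $Y_\nu>1$ for some $\nu\ge U$ is at most $2e/100<0.06$.

Second, by \eqref{eq:critical}, the expected number of critical indices under $\PP^*$ is at most $e^3\Lambda<21\Lambda$. So the probability that there are more than $100\Lambda$ of them is at most $0.21$.

Third, suppose that there are at most $100\Lambda$ critical indices and that $h\in\Aa_U\cap\Hh_2$. Then $h$ is critical, and at every $q\in[q_h,y_U]$ we have $\Omega_{h,q}\subseteq\Ee_q$ but $x_q\notin\Omega_{h,q}$. By successive conditioning, this has probability at most $e^{-\tau}\PP^*(h\text{ is critical})$. The sum over $h$ is at most $21\Lambda e^{-\tau}=0.21$.

Thus $\PP^*(\mathcal G)\ge\frac12$. Lemma \ref{lem:tilt} and \eqref{eq:Lambda} give $\PP(\mathcal G)\ge\frac14e^{-m_U/50}$. Since $\Psi_U\ge0.9e^{m_U/2}$ on $\mathcal G$, we obtain $\E\Psi_U\ge1\ge\E\Psi_{U+1}$.

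\smallskip
\emph{The scales $\nu<U$.} Put $V_\nu=\sum_{h\in\Aa_\nu}v_\nu(h)$, so that $V_\nu=Y_\nu$ for $\nu<U$. We prove by downward induction that
\begin{equation}\label{eq:invariant}
\E[\Psi_\nu\one_{V_\nu\le1}]\ge\tfrac12\E\Psi_\nu\qquad(0\le\nu\le U).
\end{equation}
For $\nu=U$ this follows from \eqref{eq:vU}, which shows that $V_U\le1$ on the support of $\Psi_U$.

Let $\nu<U$. Condition on values of the $x_q$, $q\le y_{\nu+1}$, for which $V_{\nu+1}\le1$, and put $\Aa=\Aa_{\nu+1}\cap\Hh_1$. Write $n=R^{(1+\beta/2)\nu}$. By \eqref{eq:mu} we have $v_{\nu+1}(h)\gg1/n$ on $\Hh_1$, so $\#\Aa\ll n$. For $q$ in block $\nu$, put $\Ee_q=\bigcup_{h\in\Aa}\Omega_{h,q}$. Then $\sum_q\epsilon_q\ll n$, and each $\epsilon_q\le1/4$ by \eqref{eq:small}.

Form $\PP^*$ on this block with $t=2\beta$. The residues in the block remain independent, and $q$ strikes a given $h\in\Aa$ with probability at least $\frac{1+2\beta}{1+\beta/2}g_h(q)\ge(1+\beta)g_h(q)$. Therefore
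\[
\E^*Y_\nu\le\sum_{h\in\Aa}v_\nu(h)e^{-(1+\beta)(\Gamma_h(\nu+1)-\Gamma_h(\nu))}=R^{-\beta/2}V_{\nu+1}\le1-2\beta.
\]
Markov's inequality gives $\PP^*(Y_\nu\le1-\beta)\ge\beta$. So by Lemma \ref{lem:tilt}, the conditional $\PP$-probability of this event is at least $\beta^2e^{-O(\beta^2n)}$. Since $m_\nu\sqrt\beta\ge B(\beta^2n+\beta^{-1/2})$, it follows from \eqref{eq:cheb} that the conditional expectation of $Q_\nu\Pi_\nu\one_{Y_\nu\le1}$ is at least
\[
\frac{\beta^2}{8}\exp\Big(\frac B8\big(\beta^2n+\beta^{-1/2}\big)-O(\beta^2n)\Big)\ge2,
\]
provided that $B$ is large. Removing the conditioning and using \eqref{eq:invariant} at $\nu+1$, we find that
\[
\E[\Psi_\nu\one_{Y_\nu\le1}]\ge2\E[\Psi_{\nu+1}\one_{V_{\nu+1}\le1}]\ge\E\Psi_{\nu+1}.
\]
On the other hand, $\E[\Psi_\nu\one_{Y_\nu>1}]\le\E\Psi_{\nu+1}$ by \eqref{eq:cheb}. This proves \eqref{eq:invariant}. It also shows that $\E\Psi_\nu\ge\E\Psi_{\nu+1}$ for $\nu<U$, and so $\E\Psi_0\ge\E\Psi_U\ge1$.
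\end{proof}

\subsection{Lowering the level}

A function has \emph{level $X$} if it is a sum of functions each of which depends only on $(x_q)_{q\mid d}$ for some squarefree $d\le X$. Put
\[
b_\nu=\lceil15m_{\nu+1}\log R\rceil,\qquad X_L=1,\qquad X_\nu=X_{\nu+1}y_\nu^{b_\nu}.
\]
By \eqref{eq:m},
\[
\frac{\log X_0}{\log N}\ll\beta^2\sum_\nu m_\nu R^{-\nu}\ll B(\beta^{1/2}\lambda+\beta)\ll B\sqrt c.
\]
So $X_0\le N^\kappa$ when $c$ is small. We shall approximate $\Psi_0$ by a function of level $X_0$.

For a real function $G$ of the $x_q$ with $q\le y_\nu$, define
\[
\|G\|_\nu=\inf\{\E Z:\ |G-F|\le Z\text{ everywhere}\},
\]
where $F$ and $Z$ range over real functions of level $X_\nu$ in the same variables. This is a seminorm, and it has two further properties. First,
\begin{equation}\label{eq:rule1}
|G-G'|\le G''\quad\Longrightarrow\quad\|G\|_\nu\le\|G'\|_\nu+\E G''+2\|G''\|_\nu.
\end{equation}
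Indeed, if $|G'-F'|\le Z'$ and $|G''-F''|\le Z''$, then $|G-F'|\le Z'+F''+Z''$, and $F''+Z''\le G''+2Z''$. Second, suppose that $G$ involves only primes $q\le y_{\nu+1}$, while $\Phi$ and $\Phi^+$ involve only block $\nu$ and have level $y_\nu^{b_\nu}$. By independence,
\begin{equation}\label{eq:rule2}
|\Phi|\le\Phi^+\quad\Longrightarrow\quad\|G\Phi\|_\nu\le\|G\|_{\nu+1}\,\E\Phi^+.
\end{equation}

\begin{lemma}\label{lem:level}
For $0\le\nu\le L$ and every integer $0\le m\le m_\nu$,
\[
\sum_{\hh\in\Hh^m}w_\nu(\hh)\,\|\Psi_\nu\one_\nu(\hh)\|_\nu\le R^{-6m_\nu}\,\E\Psi_\nu.
\]
\end{lemma}

\begin{proof}
For $\nu=L$, the functions on the left are constant and the sum is zero. Let $\nu<L$ and assume the result for $\nu+1$. Write $\Psi=\Psi_{\nu+1}$ and $n=m_{\nu+1}$. We may suppose that $16eR^{5/4}\le R^2$. Recall that $Y_{\nu+1}\le16$ on the support of $\Psi$. Hence, by \eqref{eq:ratio} and the induction hypothesis, we have for $m\le n$
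\begin{align}
\sum_{\hh\in\Hh^m}w_\nu(\hh)\,\E[\Psi\one_{\nu+1}(\hh)]&\le R^{2m}\,\E\Psi,\label{eq:A}\\
\sum_{\hh\in\Hh^m}w_\nu(\hh)\,\|\Psi\one_{\nu+1}(\hh)\|_{\nu+1}&\le R^{2m-6n}\,\E\Psi.\label{eq:B}
\end{align}

We first sieve by block $\nu$. Fix $\hh\in\Hh^m$ with $m\le n$, and let $\omega$ be the number of primes in the block that strike some entry of $\hh$. Then $\one_\nu(\hh)=\one_{\nu+1}(\hh)\one_{\omega=0}$. Bonferroni's inequalities give
\[
\Big|\one_{\omega=0}-\sum_{i<b_\nu}(-1)^i\binom\omega i\Big|\le\binom\omega{b_\nu},
\]
and $\binom\omega i$ has level $y_\nu^i$. Now $\omega$ is a sum of independent indicators, with mean at most $n(\log R+K)\le2n\log R$. So $\E\binom\omega i\le(2n\log R)^i/i!$. As $15>2e^2$, we get
\[
\sum_{i\le b_\nu}\E\binom\omega i\le R^{2n},\qquad \E\binom\omega{b_\nu}\le e^{-b_\nu}\le R^{-15n}.
\]
From \eqref{eq:rule1} and \eqref{eq:rule2},
\[
\|\Psi\one_\nu(\hh)\|_\nu\le3R^{2n}\|\Psi\one_{\nu+1}(\hh)\|_{\nu+1}+R^{-15n}\E[\Psi\one_{\nu+1}(\hh)].
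\]
Summing by means of \eqref{eq:A} and \eqref{eq:B} yields
\begin{equation}\label{eq:C}
\sum_{\hh\in\Hh^m}w_\nu(\hh)\,\|\Psi\one_\nu(\hh)\|_\nu\le4R^{-2n}\,\E\Psi\qquad(m\le n).
\end{equation}

Next we insert the factor $P=Q_\nu\Pi_\nu$. Its cost at scale $\nu$ is at most $(R/4+1)m_\nu\le n-m_\nu$. Let $m\le m_\nu$. Expanding $P$ and concatenating tuples, we deduce from \eqref{eq:C} that
\begin{equation}\label{eq:D}
\sum_{\hh\in\Hh^m}w_\nu(\hh)\,\|\Psi P\one_\nu(\hh)\|_\nu\le4e^nR^{-2n}\,\E\Psi\le R^{-7m_\nu}\,\E\Psi.
\end{equation}

It remains to restore the truncation. By \eqref{eq:ratio}, the functions $\Psi_\nu$ and $\Psi P$ can differ only where $16<Y_\nu\le16R^{5/4}$. There $0\le Q_\nu\le R^{-11m_\nu}$, while $|\Pi_\nu|\le R^{2m_\nu}$ by \eqref{eq:costbound}. Thus
\[
|\Psi_\nu\one_\nu(\hh)-\Psi P\one_\nu(\hh)|\le R^{-9m_\nu}\Psi\one_{\nu+1}(\hh).
\]
Apply \eqref{eq:rule1}, and \eqref{eq:rule2} with $\Phi=\Phi^+=1$. By \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:D}, the sum in the lemma is at most
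\[
\big(R^{-7m_\nu}+R^{-9m_\nu}(R^{2m_\nu}+2)\big)\E\Psi\le4R^{-7m_\nu}\E\Psi.
\]
Since $\E\Psi\le2\E\Psi_\nu$ by Lemma \ref{lem:mean}, this completes the induction.
\end{proof}

\subsection{Back to the primes}

By Lemma \ref{lem:level} with $\nu=m=0$, there are functions $F$ and $Z$ of level $N^\kappa$ with $|\Psi_0-F|\le Z$ and $\E Z\le\frac14\E\Psi_0$. Put $F^-=F-Z$. Then $0\le\Psi_0-F^-\le2Z$, and so
\[
\E F^-\ge\tfrac12\E\Psi_0,\qquad \E|F^-|\le\tfrac32\E\Psi_0.
\]
Expand $F^-$ in the characters of the group $\prod_q(\mathbf Z/q\mathbf Z)^\times$, where $q\le z$ and $q\ne2,q_0$. The trivial character has coefficient $\E F^-$, and every coefficient is at most $\E|F^-|$ in absolute value. The nontrivial characters that occur correspond to distinct primitive Dirichlet characters, with conductors at most $N^\kappa$ and prime to $q_0$. In particular, none of them is exceptional.

We evaluate our functions at $p\in\Pp_N$ by setting $x_q=p\bmod q$. By the prime number theorem, the choice of $\kappa$, and Lemma \ref{lem:mean},
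\[
\sum_{p\in\Pp_N}\Psi_0(p)\log p\ge\sum_{p\in\Pp_N}F^-(p)\log p\ge\frac{9N}{10K}\E F^--\frac N{10K}\E|F^-|\ge\frac{3N}{10K}.
\]
So by \eqref{eq:sup}, there are $\gg e^{-8m_U}N/\log N$ primes $p\in\Pp_N$ for which $\Aa_0=\emptyset$. Since $m_U\le\eta^{-1/10}$ and $z\le\sqrt N$, this proves Proposition \ref{prop:sieve}, and with it Theorem \ref{thm:main}.

\section{Proofs of the remaining results}

\subsection{Shifts of any size}

Hopper and Pollack control their singular series on average by a form of Romanoff's theorem. We use the same idea, arranged so that the size of $s$ plays no part.

\begin{lemma}\label{lem:romanoff}
Let $2\le a\le K$ and $1\le|j|\le K$. For every integer $s$ and every finite set $\mathcal I$ of consecutive nonnegative integers,
\[
\sum_{i\in\mathcal I}\delta_N(ja^i+s)\ll1+\frac{\#\mathcal I}{\log N}.
\]
\end{lemma}

\begin{proof}
Given an integer $n$, let $W$ be the product of the primes $K<q\le N$ dividing $n$. Mertens' theorem gives $\delta_N(n)\ll(\log N)^{-1}\sum_{d\mid W}1/d$. If the divisors $d$ of $W$ are weighted by $1/d$, the mean of $\log d$ is $\sum_{q\mid W}\frac{\log q}{q+1}\le2\log N$. So the terms with $d\le N^4$ carry at least half of the sum.

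For $d$ prime to $ja$, the exponents $i$ with $d\mid ja^i+s$ lie in at most one class modulo $\ell_a(d)$. Hence
\[
\sum_{i\in\mathcal I}\delta_N(ja^i+s)\ll\frac1{\log N}\sum_{d\le N^4}\frac1d\Big(\frac{\#\mathcal I}{\ell_a(d)}+1\Big),
\]
where $d$ runs over squarefree integers prime to $a$. Romanoff \cite{romanoff} proved that the sum of $1/(d\,\ell_a(d))$ over all such $d$ converges, and the lemma follows.
\end{proof}

We also note that for fixed $0<c<1$ and $N$ large in terms of $c$,
\begin{equation}\label{eq:height}
0<|n|\le\exp(N^c)\quad\Longrightarrow\quad\delta_N(n)\ll c,
\end{equation}
with an absolute implied constant. Indeed, $n$ has at most $2N^c$ prime factors, so those exceeding $N^c$ have reciprocal sum at most $2$. Thus $\delta_N(n)\ll\prod_{N^c<q\le N}(1-1/q)\ll c$.

\begin{proof}[Proof of Theorem \ref{thm:shifts}]
Consider the set of all pairs $(k,ja^i+s)$ with $1\le a,|j|,k\le K$, $i\in\mathcal I$ and $s\in\Ss_N$. Only $O(1)$ distinct pairs come from $a=1$, and $\delta_N(kh)\le K\delta_N(h)$ for $1\le k\le K$. So by Lemma \ref{lem:romanoff}, the first condition in \eqref{eq:hyp} holds with some $\lambda=\lambda(K)$. Let $\eta$ be the corresponding constant, and put $c_K=\min\{\eta/K,e^{-1/\eta}\}$. Now apply Theorem \ref{thm:main} to the pairs with $\delta_N(ja^i+s)\le c_K$. The final assertion follows from \eqref{eq:height}.
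\end{proof}

\subsection{Powers and digits}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Let $\Hh$ be the set of tuples $h=(a,i,j,k,r)$ in question, so that $\#\Hh\ll\log N$. Given $h$, write $i=rt+i_0$ with $0\le i_0<r$. Choose a nonconstant irreducible factor $f\in\mathbf Z[X]$ of $kX^r+ja^{i_0}$. For $q>K$, put
\[
\Omega_{h,q}=\{a^tx\bmod q:\ f(x)\equiv0\pmod q\},
\]
and put $\Omega_{h,q}=\emptyset$ for $q\le K$. Each $\Omega_{h,q}$ consists of at most $K$ reduced classes, and $q\mid kp^r+ja^i$ whenever $p\bmod q\in\Omega_{h,q}$.

Let $\rho_f(q)$ be the number of roots of $f$ modulo $q$. Landau's prime ideal theorem \cite{landau} gives
\[
\sum_{q\le v}\frac{\rho_f(q)}q=\log\log v+O_f(1)\qquad(v\ge2).
\]
The polynomials $f$ lie in a finite set depending only on $K$. So \eqref{eq:dim} holds with a larger constant in place of $K$, and $\delta_h\ll1/\log N$. Proposition \ref{prop:sieve} therefore applies with $\lambda=O(1)$. It remains to discard the $O(\sqrt N\log N)$ primes for which some $|kp^r+ja^i|\le\sqrt N$.
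\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:digits}]
Part (ii) follows from Theorem \ref{thm:powers}, with $K$ large in terms of $a$ and $r$ and with $\mathcal I=[0,K\log N]\cap\mathbf Z$.

For (i), take $K=a$ and $N=a^{n-1}$. Let $m$ be the number of digits of $v$, and put $s=ua^{n+m}+v$. The numbers to be made composite are among the $kp+h$ with
\[
k=a^m,\qquad h=ja^i+s>0,\qquad |j|<a,\qquad m\le i<m+n.
\]
Since $\delta_N(kh)\le a\delta_N(h)$, Lemma \ref{lem:romanoff} gives the first condition in \eqref{eq:hyp}, with $\lambda$ depending only on $a$. Since $kh\le\exp(N^{2c})$ for large $n$, the second follows from \eqref{eq:height} when $c$ is small. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Why both hypotheses are needed}\label{sec:sharp}

Fix $w$, let $W$ be the product of the primes up to $w$, and consider the forms $p+Wt$ with $1\le t\le\log N$. There are at most $\log N$ of them, and $\delta_N(Wt)\to0$ uniformly as $N\to\infty$. If two primes in the same class modulo $W$ both make all these forms composite, then they differ by more than $W\lfloor\log N\rfloor$. So such primes make up a proportion at most $\phi(W)/W+o(1)$ of $\Pp_N$, and this is arbitrarily small for large $w$. Thus the first condition in \eqref{eq:hyp} cannot be replaced by $\#\Ll\le\log N$.

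For the second condition, observe that $\Pp_N$ is an admissible set. It misses the class $0$ modulo every prime $q<N$, and it has fewer than $N$ elements. The prime tuples conjecture then supplies an integer $h>0$ such that $p+h$ is prime for \emph{every} $p\in\Pp_N$. The family $\Ll=\{(1,h)\}$ satisfies the first condition in \eqref{eq:hyp} with $\lambda=2$, yet no prime has the required property. Taking $\Ss_N=\{h-1\}$ shows, under the same conjecture, that Theorem \ref{thm:HP} becomes false if the restriction on the size of the shifts is simply deleted.

\end{document}
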